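\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Axially symmetric solutions]{Axially symmetric solutions of the Allen-Cahn equation with an arbitrary double well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gui, Wang and Wei proved that axially symmetric solutions of the Allen-Cahn equation in $\R^{n+1}$, stable outside a cylinder, are one dimensional if $3\le n\le 9$ and the potential is even with nondegenerate wells. We remove both assumptions on the potential and determine the resulting range of dimensions. For $3\le n\le7$ no condition at the wells is needed. For $n=8$ and $n=9$ the conclusion holds if the wells have order less than $22+8\sqrt7$ and $(150+64\sqrt2)/73$ respectively. Above these orders we construct two-ended solutions with finite Morse index.
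\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Allen-Cahn equation
\begin{equation}\label{AC}
\Delta u=W'(u),\quad |u|\le1\quad\mbox{in }\R^{n+1},\quad n\ge3 .
\end{equation}
By a double well potential we mean a function $W\in C^2([-1,1])\cap C^3((-1,1))$ such that
\begin{itemize}
\item $W(\pm1)=W'(\pm1)=0$, and $W$ is positive between the wells $\pm1$;
\item $W'$ vanishes in $(-1,1)$ only at $0$, and $W''(0)<0$.
\end{itemize}
It need not be even, and the wells may be degenerate to any order. Examples are $(1-u^2)^p$ with $p\ge2$, and $\exp(-1/(1-u^2))$. Let $g$ solve $g'=\sqrt{2W(g)}$, $g(0)=0$, and put
\[\sigma_0:=\int_\R g'(t)^2dt=\int_{-1}^1\sqrt{2W(t)}\,dt.\]
We write $z$ for the last coordinate of $\R^{n+1}$ and $r$ for the distance to the $z$-axis.

\begin{defi}
A solution is axially symmetric if it is a function of $(r,z)$. It is stable in an open set $\Omega$ if
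\[Q(\varphi):=\int\left[|\nabla\varphi|^2+W''(u)\varphi^2\right]\ge0\quad\mbox{for all }\varphi\in C_0^\infty(\Omega).\]
It is stable outside a cylinder if it is stable in $\{r>R\}$ for some $R$.
\end{defi}

Finite Morse index is equivalent to stability outside a compact set \cite{Dev}, so it implies stability outside a cylinder.

Gui, Wang and Wei \cite{GWW} showed that for $3\le n\le9$ an axially symmetric solution, stable outside a cylinder, depends only on $z$, provided $W$ is even and $W''(\pm1)=2$. For the quartic potential this fails when $n\ge10$ \cite{ADW}. Much has since been proved without symmetry. Stable solutions in $\R^7$ are classified in \cite{OAI}. Solutions with finite Morse index are one dimensional in $\R^4,\dots,\R^7$ \cite{FS,LLW,LZ}, and have area-order energy growth in all dimensions \cite{GJL}. All these works assume $W''(\pm1)>0$. In \cite{GWW} this is what makes layers interact exponentially, and the bound $n\le9$ comes from the resulting Toda system \cite{WW1,WW2}.

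We measure the degeneracy of the wells by the {\L}ojasiewicz inequality
\begin{equation}\label{Loj}
|W'(u)|\ge c\,W(u)^{1-1/p}\quad\mbox{for $u$ near }\pm1,
\end{equation}
where $c>0$ and $p\ge2$, and we set
\[p_8:=22+8\sqrt7=43.16\ldots,\qquad p_9:=\frac{150+64\sqrt2}{73}=3.29\ldots.\]
Our main result is

\begin{thm}\label{main}
Let $W$ be a double well potential, and assume one of the following:
\begin{itemize}
\item[(i)] $3\le n\le7$;
\item[(ii)] $n\in\{8,9\}$, and \eqref{Loj} holds for some $p<p_n$.
\end{itemize}
Then every axially symmetric solution of \eqref{AC} which is stable outside a cylinder is $\pm1$ or $g(\pm z+t)$, $t\in\R$.
\end{thm}

Nondegenerate wells satisfy \eqref{Loj} with $p=2$, so the theorem of \cite{GWW} is a special case. The condition $W''(0)<0$, which is tacit there, cannot be dropped: if $W'(u)=-u^3$ near $0$, then $\sqrt8\ve/(1+\ve^2|X|^2)$ is a solution in $\R^4$ with finite Morse index for small $\ve$.

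Both the bound $n\le7$ and the exponents $p_8,p_9$ are sharp. We say that the wells have orders $p_\pm\ge2$ if $W''(u)/(1\mp u)^{p_\pm-2}$ has a finite positive limit as $u\to\pm1$. Then \eqref{Loj} holds with $p=\max p_\pm$.

\begin{thm}\label{sharp}
Let the wells have orders $p_\pm$, and let $p=\max p_\pm$. Assume that $n\in\{8,9\}$ and $p>p_n$, or that $n\ge10$ and $p>2$. Then \eqref{AC} has an axially symmetric solution with finite Morse index whose zero set is $\{|z|=f(r)\}$, where, for some $A_0>0$,
\[f(r)=(A_0+o(1))\,r^{\frac{2(p-2)}{3p-2}}\quad\mbox{as }r\to\infty.\]
\end{thm}

We do not decide the two borderline cases $p=p_n$. They cannot occur for smooth potentials, where the two theorems give a complete answer.

\begin{coro}
Let $W\in C^\infty([-1,1])$ vanish to finite order at both wells, and let the larger order be $p\ge3$. The conclusion of Theorem \ref{main} holds if and only if
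\[n\le9\ \ (p=3),\qquad n\le8\ \ (4\le p\le43),\qquad n\le7\ \ (p\ge44).\]
\end{coro}

The exponents have a simple formal explanation. Two layers $\{z=\pm f\}$ obey $\Delta f\approx cf^{-\gamma}$ with $\gamma=2p/(p-2)$. The singular solution of this equation has slope of order $r^{-\mu_*}$, and it is unstable exactly when $\mu_*>\mu_n$ (compare \cite{DG}), where
\begin{equation}\label{mu}
\mu_*:=\frac{\gamma-1}{\gamma+1},\qquad \mu_n:=\frac{n-2}{2}-\sqrt{n-1}.
\end{equation}
For this $\gamma$ we have $\mu_*=(p+2)/(3p-2)$, and $\mu_*=\mu_n$ at $p=p_n$.

For a general potential no interaction law is available, and our proof of Theorem \ref{main} uses no approximate solution. Instead we test stability with functions of the direction of $\nabla u$. Consecutive layers have opposite orientations, so such functions isolate one layer among infinitely many. They show that the slopes of all layers decay almost like $r^{-\mu_*}$. Testing with $u_r$ then upgrades any decay faster than $r^{-\mu_n}$ to integrable decay.

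Several ingredients are borrowed. The test function $u_r$ is due to Cabr\'e and Capella \cite{CC}, and was used under axial symmetry by Fern\'andez-Real and Ros-Oton \cite{FR}. Lemma \ref{lemK} is a variant of the Sternberg-Zumbrun inequality \cite{SZ}, in the spirit of the tilt estimates of Schoen and Simon \cite{SS}. Passing stability to a limit interface goes back to Tonegawa \cite{T}. The last step uses a Hamiltonian identity of Gui \cite{G}. As in \cite{GWW}, we start from the planar De Giorgi theorem and rule out necks by their instability.

From now on we work in the half plane $\{(r,z):r>0\}$. Integrals are taken with respect to $dr\,dz$ unless the measure $dm=r^{n-1}dr\,dz$ is displayed. We write
\[\Delta=\partial_{rr}+\tfrac{n-1}r\partial_r+\partial_{zz},\quad L=\Delta-W''(u),\quad\nabla^\perp=(\partial_z,-\partial_r),\quad\Gamma=\{u=0\}.\]
We fix a smooth $\Psi:\R\to[0,1]$, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$, and put $\Psi_0(t)=\Psi(\frac32-t)$.

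Section \ref{s2} collects facts about $u$ for large $r$. Section \ref{s3} gives curvature estimates for a single layer. In Section \ref{s4} we show that the ends are almost horizontal graphs, and in Section \ref{s5} that their slopes decay. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{s6} and \ref{s7}.

\section{Behavior at infinity}\label{s2}

In Sections \ref{s2}--\ref{s6}, $u$ is a solution as in Theorem \ref{main} with $u\not\equiv\pm1$. Thus $|u|<1$, $u\in C^3$, and $\nabla u$, $\nabla^2u$ are bounded. In case (i) we put $\gamma=3/2$, so that $\mu_*=1/5$. In case (ii) we may assume $p>2$, and we put $\gamma=2p/(p-2)$. In both cases
\[\mu_n<\mu_*<1.\]

Modica's inequality \cite{M} states that $P:=W(u)-\frac12|\nabla u|^2\ge0$. Direct differentiation gives
\begin{gather}
Lu_z=0,\qquad Lu_r=\frac{n-1}{r^2}u_r,\label{lin}\\
\nabla^\perp P=u_z\nabla u_r-u_r\nabla u_z+\frac{n-1}{r}u_r\nabla^\perp u,\label{gradP}\\
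\partial_r(u_z^2+P)=\partial_z(u_ru_z)+\frac{n-1}ru_r^2,\label{ham}\\
\partial_z(u_r^2+P)=r^{1-n}\partial_r(r^{n-1}u_ru_z).\label{vert}
\end{gather}

\begin{lem}\label{lemlim}
If $X_k=(r_k,z_k)$ and $r_k\to\infty$, then a subsequence of $u(X_k+X)$ converges in $C^2_{loc}(\R^2)$ to $\pm1$ or to $g(e\cdot X+t)$ with $|e|=1$.
\end{lem}
\begin{proof}
Any limit is a bounded stable solution in the plane. Such solutions are one dimensional for every $C^1$ nonlinearity \cite{GG,FSV}. The only other one dimensional solutions with values in $[-1,1]$ are $0$ and the periodic ones. The first is unstable because $W''(0)<0$, and the others are unstable by Sturm's theorem.
\end{proof}

In particular the following hold as $r\to\infty$, uniformly in $z$. We have $P\to0$. The set $\Gamma$ is a regular curve, and on balls of any fixed radius centered on $\Gamma$, $u$ is close to a planar profile. For fixed $\lambda<1$, the set $\{|u|\le\lambda\}$ stays within a bounded distance of $\Gamma$.

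\begin{lem}\label{lemfar}
Let $X=(r,z)$ with $r$ large, and let $B_d(X)\cap\Gamma=\emptyset$ with $d\le r/2$. Then $\int_{B_{d/2}(X)}|\nabla u|^2\le C$. If \eqref{Loj} holds with $p>2$, then
\[W(u(X))\le Cd^{-2p/(p-2)}.\]
\end{lem}
\begin{proof}
Say $u>0$ in the ball. Then $1-u$ is a bounded nonnegative subharmonic function, and the first claim is Caccioppoli's inequality.

For the second, fix $t_0$ close to $1$ and define $t_i\uparrow1$ by $W(t_i)=w_i:=2^{-i}W(t_0)$. By \eqref{Loj}, $t_{i+1}-t_i\le Cw_i^{1/p}$, and $\Delta u\le-cw_i^{1-1/p}$ where $t_i\le u\le t_{i+1}$. Suppose $u\ge t_i$ in a ball of $\R^{n+1}$ with center $Y$ and radius $\rho_i=C_1w_i^{1/p-1/2}$, with $C_1$ large. Comparison with $t_i+(t_{i+1}-t_i)(1-|\cdot-Y|^2/\rho_i^2)$ gives $u(Y)\ge t_{i+1}$. By Lemma \ref{lemlim}, $u\ge t_0$ in $B_{d-C}(X)$. Hence $u(X)\ge t_{i+1}$ whenever $d\ge C+\rho_0+\dots+\rho_i$. Since $\rho_i$ grows geometrically, the claim follows.
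\end{proof}

\section{Curvature estimates}\label{s3}

Let $(x,y)$ be positively oriented Euclidean coordinates in the $(r,z)$ plane, and let $\B=\{|x|<\ell,\,|y|<\ell\}$ with $\ell$ large. Suppose that $r\ge\ell$ in $4\B$, and that $|u_x|\le s|u_y|$ on $\Gamma\cap4\B$ for some $s\in(0,1]$. Then the arcs of $\Gamma$ that meet $\B$ extend to disjoint graphs $y=f(x)$, $|x|<\ell$, with $|f'|\le s$. We call them \emph{layers}. The sign of $u_y$ alternates from one layer to the next. A \emph{gap} is the part of $\B$ between two consecutive layers, or beyond an extreme one (all of $\B$ if there is no layer).

\begin{defi}
Such a square is $s$-flat if either $s=1$, or $(x,y)$ is a translate of $(r,z)$ and $\int_Gu_r^2\le s^2\ell$ for every gap $G$.
\end{defi}

Let $\B$ be $s$-flat. We write $\B'$ for $t\B$ with any fixed $t<1$. Constants may depend on $t$, but never on $\ell$, $s$, the square or the gap. Note that the values of $r$ in $\B$ are comparable to each other.

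\begin{lem}\label{lemgap}
For every gap $G$ and $0\le\lambda<1$,
\begin{equation}\label{tail}
\int_{G\cap\B'\cap\{|u|>\lambda\}}|\nabla u|^2\le C(1-\lambda)\ell .
\end{equation}
Let $G_d$ be the set of points of $G$ at vertical distance at least $d\in[1,\ell]$ from the layers. Then
\begin{equation}\label{far}
\int_{G_d\cap\B'}|\nabla u|^2\le\begin{cases}C\ell d^{-1}&\mbox{in case (i)},\\ C\ell d^{1-\gamma}&\mbox{in case (ii)}.\end{cases}
\end{equation}
\end{lem}
\begin{proof}
Say $u>0$ in $G$. Multiply $\Delta u\le0$ by $\min\{1-u,1-\lambda\}\eta$, where $\eta$ is a cutoff at scale $\ell$, and integrate over $G$ with respect to $dm$. The boundary of $G$ has length $O(\ell)$ and $|\nabla u|\le C$, so we get \eqref{tail}.

The points of $G\cap\B'$ at vertical distance comparable to $2^id\le\ell$ from the layers are covered by $C\ell/(2^id)$ balls of radius $c2^id$ whose doubles miss $\Gamma$. Those at distance at least $\ell$ are covered by boundedly many balls of radius $c\ell$. Now sum the bounds of Lemma \ref{lemfar}, using $|\nabla u|^2\le2W(u)$ in case (ii).
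\end{proof}

Define
\begin{gather*}
(a,b):=(u_x/s,\,u_y)=v(\sin\vt,\cos\vt),\qquad v\ge0,\\
j:=b\nabla a-a\nabla b=v^2\nabla\vt,\qquad\omega:=v^2|\nabla\vt|^2,
\end{gather*}
with $\omega=0$ where $v=0$. On the layers $|\cos\vt|\ge1/\sqrt2$. By \eqref{lin} and \eqref{tail},
\begin{equation}\label{basic}
|La|+|Lb|\le Cv\ell^{-2},\qquad\int_{G\cap\B'}v^2\le C\ell .
\end{equation}
By \eqref{gradP}, the field $\tilde j:=s^{-1}\nabla^\perp P$, whose Euclidean divergence is zero, satisfies
\begin{equation}\label{jt}
\tilde j=j+\frac{n-1}{r}\frac{u_r}s\nabla^\perp u,\qquad|\tilde j-j|\le Cv^2/\ell .
\end{equation}

\begin{lem}\label{lemK}
Let $\psi(X,\vt)$ be smooth, $2\pi$-periodic in $\vt$, and compactly supported in $X$ within the region of stability. Write $\psi'=\partial_\vt\psi$. Then, with $\vt=\vt(X)$,
\begin{equation}\label{K}
\begin{split}
\int\psi(\psi+\psi'')\,\omega\,dm\le\int\Big[&v^2|\nabla_X\psi|^2+(\psi'\nabla_X\psi-\psi\nabla_X\psi')\cdot j\\
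&-\psi^2(aLa+bLb)-\psi\psi'(bLa-aLb)\Big]dm .
\end{split}
\end{equation}
We may use different functions $\psi$ in different gaps, provided they agree near each layer for the values of $\vt$ taken there.
\end{lem}
\begin{proof}
The functions $v\psi$, $a\psi^2$, $b\psi^2$ and $\psi\psi'j$ are Lipschitz, and their gradients vanish a.e.\ on $\{v=0\}$. Multiply $La$ by $a\psi^2$ and $Lb$ by $b\psi^2$, and integrate by parts. Up to a dimensional factor, this gives
\[0\le Q(v\psi)=\int\left[v^2|\psi'\nabla\vt+\nabla_X\psi|^2-\psi^2\omega-\psi^2(aLa+bLb)\right]dm.\]
Since $\operatorname{div}(r^{n-1}j)=r^{n-1}(bLa-aLb)$, we also have
\[0=\int\left[(\psi'^2+\psi\psi'')\omega+\nabla_X(\psi\psi')\cdot j+\psi\psi'(bLa-aLb)\right]dm.\]
Subtract the second formula from the first. Both come from integrating pointwise divergence identities, which justifies the last assertion.
\end{proof}

\begin{prop}\label{propcurv}
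For every gap $G$,
\begin{equation}\label{omega}
\int_{G\cap\B'}\omega\le C/\ell .
\end{equation}
Given $K$, let $\ell$ be large. Then in the strip $\{|y-f(x)|\le K\}\cap\B'$ around any layer, we have $|b|\ge c_K$, and $q:=a/b$ satisfies
\begin{equation}\label{holder}
|q|\le C_K,\qquad|q(X)-q(X')|\le C_K\left(|X-X'|/\ell\right)^{1/2}.
\end{equation}
\end{prop}
\begin{proof}
Let $\psi_0$ be a slight mollification of $(\frac12+\cos\vt)_+$. Then $\psi_0(\psi_0+\psi_0'')$ is nonnegative, and it is at least $c$ on $\{\cos\vt\ge0\}$. Moreover $\psi_0=0$ on $\{\cos\vt\le-0.6\}$, so $\psi_0(\vt)$ vanishes near every layer on which $u_y<0$. These layers cut $\B$ into regions consisting of at most two gaps. Take $\psi=\eta(X)\psi_0(\vt)$ in the region containing $G$, and $\psi=0$ elsewhere, with $\eta$ a cutoff at scale $\ell$. The term with $j$ in \eqref{K} vanishes. By \eqref{basic}, this bounds the integral of $\omega$ over $G\cap\B'\cap\{b\ge0\}$. Reversing orientations gives \eqref{omega}.

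We now work in strips and squares slightly larger than the stated ones. The bound on $b$ follows from Lemma \ref{lemlim}. We have $\nabla q=j/b^2$, and $\int|j|\le(\int v^2)^{1/2}(\int\omega)^{1/2}\le C$. Since $|q|\le1$ on the layer, $a$ is bounded in $L^1$ on unit balls of the strip. If $s<1$, then $a$ solves the second equation in \eqref{lin}, so $|a|\le C_K$ by interior estimates. If $s=1$, this bound is obvious.

Now \eqref{omega} gives $\int|\nabla q|^2\le C_K/\ell$ over the strip. The equation $\operatorname{div}(r^{n-1}b^2\nabla q)=r^{n-1}(bLa-aLb)$ yields
\[|\nabla q(X)|\le C_K\left(\|\nabla q\|_{L^2(B_1(X))}+\ell^{-2}\right).\]
Hence $\int\sup_y|\nabla q(x,y)|^2dx\le C_K/\ell$, and \eqref{holder} follows.
\end{proof}

On a layer $q=-f'/s$, so the rescaled layers $f(\ell t)/(s\ell)$ have uniformly $C^{1/2}$ derivatives. Because two layers do not cross, for small $\delta$ and at points of $\B'$ we get
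\begin{equation}\label{parallel}
|f-\tilde f|\le\delta s\ell\quad\Longrightarrow\quad|f'-\tilde f'|\le C\delta^{1/3}s .
\end{equation}

\section{Geometry of ends}\label{s4}

Consider $s_k$-flat squares $\B_k$ of size $\ell_k\to\infty$, centered on $\Gamma$. Let $y=f_k(x)$ be the layer through the center. We assume that
\begin{equation}\label{T}
\lim_{\lambda\to1}\limsup_{k\to\infty}\ \sup_G\frac1{\ell_k}\int_{G\cap\B_k'\cap\{|u|>\lambda\}}v^2=0 .
\end{equation}
By \eqref{tail} this is automatic if $s_k=1$. Call a sequence of sets $E_k\subset\B_k'$ \emph{remote} if each is contained in boundedly many gaps, and if for every $\lambda<1$ we have $E_k\subset\{|u|>\lambda\}$ for large $k$. By \eqref{T} and \eqref{omega},
\begin{equation}\label{remote}
\int_{E_k}\left(v^2/\ell_k+|j|\right)\to0\quad\mbox{for remote sets}.
\end{equation}

Along a subsequence the coordinate directions converge, $f_k(\ell_kt)/(s_k\ell_k)\to F(t)$ in $C^1_{loc}(-1,1)$, and $r/\ell_k\to\hat r(t)\in[1,\infty]$ along the layer. If $s_k=1$, let $\nu_x$ and $\nu_r$ be the components, in the $x$ and $r$ directions, of the upward unit normal to the graph of $F$. If $s_k\to0$, put $\nu_x=\nu_r=-F'$.

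\begin{prop}\label{propcmc}
Assume that $s_k=1$ for all $k$, or that $s_k\to0$, $s_k\ell_k^{\mu_*}\to\infty$ and \eqref{T} holds. Then the limit has constant mean curvature:
\[H:=\frac{d\nu_x}{dt}+\frac{n-1}{\hat r}\nu_r\quad\mbox{is constant in }(-1,1).\]
\end{prop}
\begin{proof}
We drop the index $k$, and assume for definiteness that $u_y>0$ on the central layer. Functions of $t$ are regarded as functions of $x=\ell t$. Fix $\eta\in C_0^\infty(-1,1)$. Let $G$ be the gap above the layer, and $f^+$ the next layer ($f^+=\infty$ if there is none). We may assume that $(f^+-f)/(s\ell)$ converges locally uniformly to $D(t)\in[0,\infty]$.

{\bf Step 1.} We claim that for every small $\ve>0$ the set $\{D=0\}\cap\operatorname{spt}\eta$ has a neighborhood $U$ such that
\begin{equation}\label{thin}
\limsup_{k\to\infty}\ \ell\int_{G\cap\{t\in U,\ |\cos\vt|\le1/2\}}\omega\le C\ve,
\end{equation}
with $C$ independent of $\ve$.

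Choose a smooth $\theta(t)$ with $|\theta+\arctan F'|<\ve/4$ near $\operatorname{spt}\eta$. Choose a smooth $\zeta(t)\in[0,1]$, equal to $1$ on a neighborhood $U$ of the above set, and supported near $\operatorname{spt}\eta$ in $\{D<\delta\}$. Put
\[\xi(X,\vt):=\ve^{-1}\zeta\sin(\vt-\theta).\]
If $\delta$ is small, \eqref{holder} and \eqref{parallel} show that the part of $G$ where $|\xi|\ge1$ is remote.

Let $\Theta$ be a slight mollification of $\max\{1,\frac12+\frac14|\xi|\}$. It is convex, it equals $1$ on $[-1,1]$, and $\Theta-\xi\Theta'\ge\frac12$. As $\partial_\vt^2\xi=-\xi$, we get $\Theta(\xi)+\partial_\vt^2\Theta(\xi)\ge\frac12$.

Let $\eta_0$ be a cutoff in $\B$, independent of $\ve$, equal to $1$ on $G\cap\{\zeta\ne0\}$. Apply Lemma \ref{lemK} with $\psi=\eta_0\Theta(\xi)$ in $G$, $\psi=\eta_0\Psi(\cos\vt)$ in the gap below $G$, $\psi=\eta_0\Psi(-\cos\vt)$ in the gap above $G$, and $\psi=0$ elsewhere. Divide by the value of $r^{n-1}$ at the center. The two neighboring gaps contribute at most $C/\ell$, by \eqref{basic} and \eqref{omega}. On the right of \eqref{K}, $G\cap\{|\xi|<1\}$ contributes at most $C/\ell$, and the rest of $G$ contributes $o(1/\ell)$ by \eqref{remote}. Finally $|\theta|\le\pi/4+\ve$, so $\Theta(\xi)\ge c/\ve$ on the set in \eqref{thin}. The claim follows.

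{\bf Step 2.} Write $\eta=\eta_1+\eta_2$, where $|\eta_1|\le|\eta|$, $\operatorname{spt}\eta_1\subset U$, and $D>4\delta'$ on $\operatorname{spt}\eta_2$ for some small $\delta'>0$. With $d=\delta's\ell\to\infty$, define in $G$
\[Z_1=\Psi(\cos\vt),\qquad Z_2=\Psi_0\big((y-f(x))/d\big).\]
Over $\operatorname{spt}\eta_i$ and for large $k$, $Z_i$ equals $1$ within any fixed distance of the layer $f$, and $0$ within any fixed distance of $f^+$. By \eqref{jt}, \eqref{remote} and \eqref{thin},
\[\limsup_{k\to\infty}\ \ell\Big|\int_G\eta_1\,\tilde j\cdot\nabla Z_1\Big|\le C\ve .\]
Next we show that
\begin{equation}\label{wide}
\ell\Big|\int_G\eta_2\,\tilde j\cdot\nabla Z_2\Big|\le C_\ve\ell s^{-1}d^{-\gamma}.
\end{equation}
The integrand is supported in $E=G_d\cap\B'$. In case (i), \eqref{far} gives $\int_Ev^2\le C\ell/(ds^2)$. Hence $\int_E|\tilde j|\le Cs^{-1}d^{-1/2}$ by \eqref{basic}--\eqref{jt} and \eqref{omega}, which proves \eqref{wide}. In case (ii), integration by parts turns the integral into $\pm s^{-1}\int P\,\partial_x\eta_2\,\partial_yZ_2$, and $0\le P\le Cd^{-\gamma}$ on $E$ by Lemma \ref{lemfar}. The right side of \eqref{wide} is a multiple of $(s\ell^{\mu_*})^{-\gamma-1}$, so it tends to $0$.

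{\bf Step 3.} Make the same construction in the gap below the layer. The functions $\eta_1Z_1+\eta_2Z_2$ of the two gaps fit together into a compactly supported function $\Phi$, with $\Phi\tilde j$ Lipschitz. Thus $\int\tilde j\cdot\nabla\Phi=0$.

Let $\chi\in C_0^\infty(-1,1)$, $0\le\chi\le1$, equal $1$ on $[-\lambda,\lambda]$. We regard $\chi(u)$ as supported near the central layer only. The expression $\eta_1'Z_1+\eta_2'Z_2-\eta'\chi(u)$ vanishes where $|u|\le\lambda$. So Step 2, \eqref{T} and \eqref{omega} give
\begin{equation}\label{flux}
\limsup_{\lambda\to1}\limsup_{k\to\infty}\Big|\int\chi(u)\,\eta'(x/\ell)\,\tilde j_x\Big|\le C\ve ,
\end{equation}
where $\tilde j_x$ is the $x$-component. Now $j_x=\partial_x(ab)-s\,\partial_y(a^2)$. When we integrate by parts, the two terms containing $\chi'(u)$ cancel. Therefore the integral in \eqref{flux} equals
\[\frac1\ell\int\chi(u)\Big[-\eta''ab+\eta'\,\frac{(n-1)\ell}{r}\,\frac{u_r}{s}\,b\Big].\]
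By Lemma \ref{lemlim} and \eqref{holder}, this converges to
\[\Big(\int_{-1}^1\chi\sqrt{2W}\Big)\int\Big[-\eta''\nu_x+\eta'\,\frac{n-1}{\hat r}\nu_r\Big]dt.\]
Letting $\lambda\to1$ and $\ve\to0$, we get $\int H\eta'dt=0$.
\end{proof}

In particular $F$ is smooth. The limit curves also inherit stability.

\begin{lem}\label{lemSZ}
Let $\ell_k\to\infty$. Suppose that arcs of $\Gamma$, translated and dilated by $1/\ell_k$, converge in $C^1$ to a compact embedded smooth arc $\Sigma$, with curvature $\kappa$ and unit normal $\nu$. Suppose that each point of these arcs is the center of a $1$-flat square of size $c\ell_k$, and that $r/\ell_k\to\hat r$. Then for smooth $\eta$ vanishing near the ends of $\Sigma$,
\begin{equation}\label{SZ}
\int_\Sigma\Big(\kappa^2+\frac{n-1}{\hat r^2}\nu_r^2\Big)\eta^2\hat r^{n-1}\le\int_\Sigma\eta'^2\,\hat r^{n-1}.
\end{equation}
If $\hat r=\infty$, this reads $\int_\Sigma\kappa^2\eta^2\le\int_\Sigma\eta'^2$.
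\end{lem}
\begin{proof}
We use Lemma \ref{lemK} with $(a,b)=(u_r,u_z)$. When $s=1$, the quantities $v$, $j$, $\omega$ do not depend on the coordinates. Let $\theta$ be the limit of $\vt$ along $\Sigma$. Extend $\theta$ and $\eta$ to a thin tubular neighborhood, constant along normals, and let $\zeta$ be a cutoff in the normal variable. Scale these functions back by $\ell_k$.

Let $\psi_1$ be a slight mollification of the $2\pi$-periodic function equal to $\big(\cos((|t|-\pi/8)_+)\big)_+$ on $[-\pi,\pi]$. It equals $1$ near $0$, vanishes near $\pi$, and satisfies $\psi_1+\psi_1''\ge0$. Take $\psi=\eta\zeta\psi_1(\vt-\theta)$ in the two gaps adjacent to our arc, and $\psi=0$ elsewhere. This is allowed if the tube is thin: by \eqref{parallel}, $\vt-\theta$ is close to $\pi$ near the neighboring layers.

Derivatives of $\zeta$ and $\psi_1$ contribute only on remote sets. Multiply \eqref{K} by $\ell_k^{2-n}$, or by $\ell_kr_k^{1-n}$ if $\hat r=\infty$, where $r_k$ is a value of $r$ on the arc. By Lemma \ref{lemlim}, \eqref{tail} and \eqref{remote}, the right side converges to
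\[\sigma_0\int_\Sigma\big(\eta'^2-(n-1)\hat r^{-2}\nu_r^2\eta^2\big)\hat r^{n-1}.\]
On the left, the integrand is nonnegative, and $\omega$ is at least $|\nabla u|^2$ times the squared curvature of the level curve. For each $\tau\in(-1,1)$ the nearby level curve $\{u=\tau\}$ converges to $\Sigma$ in $C^1$, and $|\nabla u|\to\sqrt{2W(\tau)}$ on it. The coarea formula, lower semicontinuity and Fatou's lemma bound the lower limit of the left side from below by $\sigma_0\int_\Sigma\kappa^2\eta^2\hat r^{n-1}$.
\end{proof}

\begin{prop}\label{propends}
There is $R_1$ such that $\Gamma\cap\{r\ge R_1\}$ consists of disjoint graphs $z=f_i(r)$, $r\ge R_1$, labeled increasingly by a possibly empty or infinite set of consecutive integers. As $r\to\infty$,
\[\sup_i|f_i'(r)|\to0,\qquad\inf_i\,(f_{i+1}-f_i)(r)\to\infty.\]
\end{prop}
\begin{proof}
For $X\in\Gamma$ with $r(X)$ large, let $\rho(X)$ be the largest $\rho\le r(X)/2$ such that all tangent lines of $\Gamma\cap B_\rho(X)$ make an angle at most $\pi/4$ with the tangent line at $X$. Then $X$ is the center of a $1$-flat square of size $\rho(X)/6$. By Lemma \ref{lemlim}, $\rho(X)\to\infty$ as $r(X)\to\infty$.

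{\bf Step 1.} We show that $\rho\ge cr$. Otherwise there are $X_k$ with $r(X_k)\to\infty$ and $\rho_k:=\rho(X_k)=o(r(X_k)/k)$. We may assume that $\rho\ge\rho_k/2$ on $\Gamma\cap B_{k\rho_k}(X_k)$. Indeed, if this fails at some point, move $X_k$ there and repeat. The total displacement is $o(r(X_k))$, and the process stops because $\rho$ is bounded below.

Dilate by $1/\rho_k$ about $X_k$. By Proposition \ref{propcmc}, the curves of $\Gamma$ through any bounded sequence of points subconverge to a complete curve of constant curvature. Three quarters of a circle violate \eqref{SZ}, so this curve is a line. By the definition of $\rho_k$, we can obtain in this way two lines that are not parallel. Then $\Gamma$ crosses itself for large $k$, a contradiction.

{\bf Step 2.} Let $X_k\in\Gamma$ with $r(X_k)\to\infty$. Translate in $z$ and dilate by $1/r(X_k)$. By Step 1 and Proposition \ref{propcmc}, the curve through $X_k$ subconverges to a curve $\Sigma\subset\{r>0\}$ through $(1,0)$. It generates a hypersurface of constant mean curvature $H$, and it can end only at the axis. In arc length,
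\[r^{n-1}\nu_r=\frac Hnr^n+c_0,\qquad r^{1-n}(r^{n-1}\nu_r')'+\Big(\kappa^2+\frac{n-1}{r^2}\nu_r^2\Big)\nu_r=\frac{n-1}{r^2}\nu_r .\]
Suppose $\nu_r\ne0$ at $(1,0)$, and let $I$ be the maximal arc through this point on which $\nu_r\neq0$. It is a graph over the $z$-axis, hence embedded. Testing \eqref{SZ} with $\nu_r\eta$ gives
\[(n-1)\int_I\nu_r^2\eta^2r^{n-3}\le\int_I\nu_r^2r^{n-1}\eta'^2\quad\mbox{for }\eta\in C_0^\infty(I).\]
The weight $\nu_r^2r^{n-1}$ is bounded: if $H\ne0$ then $r$ is bounded, and if $H=0$ the weight is at most $|c_0|$. At an end of $I$ at finite distance, either $\nu_r$ or $r$ vanishes, so the weight vanishes at least quadratically. Hence we can let $\eta\to1$ with the right side tending to $0$. This is absurd.

Thus the tangent of $\Gamma$ becomes horizontal as $r\to\infty$, uniformly in $z$. Together with Lemma \ref{lemlim}, this proves the proposition.
\end{proof}

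\section{Decay of the slopes}\label{s5}

From now on a layer is one of the graphs $f_i$, and a gap is a component of $\{r>R_1\}\setminus\Gamma$. For $R\ge2R_1$ let $S(R)$ be the least number $S\ge0$ such that
\[\sup_i\sup_{[R,2R]}|f_i'|\le S\quad\mbox{and}\quad\int_{G\cap([R,2R]\times I)}u_r^2\le S^2R\]
for every gap $G$ and every interval $I$ of length $R$. By Proposition \ref{propends}, Lemma \ref{lemlim} and \eqref{tail}, $S$ is bounded and tends to $0$. If $S\le s<1/3$ on $[r_0/2,r_0]$, then every coordinate square with center on $\{r=r_0\}$ and $\ell=r_0/10$ is $3s$-flat.

The next lemma provides the hypothesis \eqref{T}.

\begin{lem}\label{lemT}
Let $R_k\to\infty$, $s_k\to0$ and $s_kR_k^{\mu_*}\to\infty$. Assume that $S\le s_k$ on $[R_k/4,\infty)$. Then
\[\lim_{\lambda\to1}\limsup_{k\to\infty}\ \sup_{G,\,|I|=R_k}\frac1{s_k^2R_k}\int_{G\cap\{|u|>\lambda\}\cap([R_k,2R_k]\times I)}u_r^2=0 .\]
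\end{lem}
\begin{proof}
Fix $\lambda$, take $k$ large and drop the index. The constants $C$ below do not depend on $\lambda$. Let $G$ be the gap above a layer $f$, and put $G^\lambda=G\cap\{|u|>\lambda\}$. In $\{r\ge R/2\}$, $G^\lambda$ is bounded below by a graph at bounded distance from the layer. Let $P_\lambda(r)$ be the value of $P$ on this graph. We claim that
\begin{equation}\label{press}
\int_{3R/4}^{3R}P_\lambda\,dr\le Cs .
\end{equation}

Define $\vt$ using the slope $3s$. Put $Z=\Psi(\pm\cos\vt)\Psi_0((z-f(r))/r)$, where $\pm$ is the sign of $u_z$ on the layer. By \eqref{holder}, $Z=1$ on the lower boundary of $G^\lambda$, and $Z=0$ on the upper one. Let $R'\ge R$, and let $\eta(r)$ be supported in $(R'/2,8R')$ with $|\eta|+R'|\eta'|\le C$. The divergence theorem, \eqref{basic}, \eqref{jt} and \eqref{omega} give
\[\Big|\int\eta'P_\lambda\,dr\Big|=\Big|\int_{G^\lambda}\nabla^\perp P\cdot\nabla(\eta Z)\Big|\le\frac{Cs}{R'} .\]
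Fix $\phi\in C_0^\infty(\frac12,4)$, nonnegative, positive on $[\frac34,3]$, with integral $1$. Put $\phi_{R'}(r)=\phi(r/R')/R'$. We may take $\eta'=\phi_{R'}-\phi_{2R'}$. Summing over $R'=2^iR$, and using that $P\to0$ at infinity, we get $\int\phi_RP_\lambda\,dr\le Cs/R$. This proves \eqref{press}.

By \eqref{vert}, the field $Y=(-u_ru_z,\,u_r^2+P)$ satisfies $\operatorname{div}(r^{n-1}Y)=0$. On a level curve of $u$ with unit normal $\nu$, we have $Y\cdot\nu=P\nu_z$. Let $\delta\in(0,1)$ and $d=\delta sR$. Let $\eta$ now be a cutoff in $(3R/4,3R)$, equal to $1$ on $[R,2R]$. Integrate $Y$ against the gradient of $\eta(r)(d-z+f(r))_+$ over $G^\lambda$, with respect to $dm$. Since $P\ge0$, the upper boundary term and the interior term containing $P$ can be discarded. With $E=G^\lambda\cap\{z-f<d,\ 3R/4<r<3R\}$, we obtain
\begin{align*}
\int_E\eta u_r^2&\le Cd\int_{3R/4}^{3R}P_\lambda\,dr+C\Big(s+\frac dR\Big)\int_E|u_ru_z|\\
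&\le C\big(\delta+\sqrt{1-\lambda}\big)s^2R .
\end{align*}
Here we used \eqref{press}, \eqref{tail} and $\int_Eu_r^2\le Cs^2R$.

The same bound holds within distance $d$ below a layer. By \eqref{far}, the rest of a gap contributes at most $CRd^{1-\gamma}=C_\delta(sR^{\mu_*})^{-\gamma-1}s^2R=o(s^2R)$. Let $k\to\infty$, then $\lambda\to1$ and $\delta\to0$.
\end{proof}

\begin{prop}\label{propdecay}
For every $\mu\in(0,\mu_*)$ we have $S(R)\le C_\mu R^{-\mu}$.
\end{prop}
\begin{proof}
If not, $\sup_RS(R)\min\{R,k\}^\mu\to\infty$ as $k\to\infty$. Choose $R_k$ attaining at least half of this supremum, and put $s_k=S(R_k)$. Then $R_k\to\infty$, $s_k\to0$, $s_kR_k^\mu\to\infty$, and
\[S(tR_k)\le2s_k\max\{1,t^{-\mu}\}.\]
For each fixed $t$, Lemma \ref{lemT} and \eqref{tail} show that Proposition \ref{propcmc} applies to squares centered on $\Gamma\cap\{r=tR_k\}$, with slope $C_ts_k$. So for any sequence of layers, $f_{i_k}'(tR_k)/s_k$ subconverges locally uniformly in $(0,\infty)$ to a function $h$ for which $h'+(n-1)h/t$ is constant. Thus $h=c_1t+c_2t^{1-n}$. Since $|h|\le2\max\{1,t^{-\mu}\}$, we get $h=0$.

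Hence all the slopes are $o(s_k)$ on $[R_k,2R_k]$. By \eqref{holder}, $u_r=o(s_k)$ there on $\{|u|\le\lambda\}$ for each $\lambda<1$. With Lemma \ref{lemT} this gives $S(R_k)=o(s_k)$, a contradiction.
\end{proof}

\section{The case $\mu_*>\mu_n$: Proof of Theorem \ref{main}}\label{s6}

The inequality $\mu_*>\mu_n$ is used only in the following step.

\begin{prop}\label{propfast}
We have $S(R)\le CR^{-5/4}$.
\end{prop}
\begin{proof}
Fix $\mu$ with $\max\{0,\mu_n\}<\mu<\mu_*$. Then fix $\alpha\in(5/4,\sqrt{n-1})$ with $2\alpha+2\mu>n-2$. By Proposition \ref{propdecay}, $\sup_RS(R)R^\mu\min\{R,k\}^{5/4-\mu}$ is finite for each $k$. If the proposition fails, it tends to infinity with $k$. Choose $R=R_k\to\infty$ attaining at least half of it, and put $s=S(R)$. With $t=r/R$, we have
\[S(r)\le\bar s(r):=2s\max\{t^{-\mu},t^{-5/4}\}.\]
There are a gap $G_0$ and a height $z_0$ such that
\begin{equation}\label{nondeg}
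\int_{G_0\cap\{R/2<r<3R,\ |z-z_0|<R\}}u_r^2\ge cs^2R .
\end{equation}
This follows from the definition of $S(R)$, combined with \eqref{holder} if $S(R)$ is determined by a slope. Label the gaps so that $G_i$ lies between $f_i$ and $f_{i+1}$.

We construct a test function depending on a large integer $N$, a large $\Lambda$ and a small $\tau$. For $1\le i\le N$ define in $G_i$
\[Z_i=\Psi\Big(\frac{\pm u_z}{\sqrt{u_z^2+u_r^2/\bar s(r)^2}}\Big)\Psi_0\Big(\frac{z-f_i(r)}r\Big),\qquad\chi=1-\frac iN+\frac{Z_i}N ,\]
where $\pm$ is the sign of $u_z$ on $f_i$. Thus $Z_i=1$ near $f_i$ and $Z_i=0$ near $f_{i+1}$. Define $\chi$ symmetrically in $G_{-1},\dots,G_{-N}$, ignoring gaps that do not exist. Put $\chi=1$ in $G_0$ and $\chi=0$ in all other gaps. Then $u_r\chi$ is Lipschitz. In a flat square at radius $r$ we have $u_r^2|\nabla Z_i|^2\le C\bar s^2(\omega+v^2r^{-2})$. So \eqref{basic} and \eqref{omega} give, for $r'/R\in[\tau,2\Lambda]$ and large $k$,
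\begin{equation}\label{cost}
\int_{\{r'<r<2r'\}}u_r^2|\nabla\chi|^2\le\frac CN\,\frac{\bar s(r')^2}{r'} .
\end{equation}
Next let
\[\eta=\min\{t^\alpha,t^{-\alpha}\},\qquad\zeta=\big(1-\Psi_0(t/\tau)\big)\,\Psi_0(t/\Lambda)\,\Psi_0\Big(\frac{|z-z_0|}{N\Lambda R}\Big),\]
and $\varphi=\eta\chi\zeta$. By \eqref{lin}, the inequality $Q(u_r\varphi)\ge0$ reads
\[(n-1)\int u_r^2\varphi^2r^{-2}dm\le\int u_r^2|\nabla\varphi|^2dm.\]
Since $|\nabla\eta|=\alpha\eta/r$ and $\alpha^2<n-1$, Young's inequality and \eqref{nondeg} yield
\begin{equation}\label{final}
cs^2R^{n-2}\le\int u_r^2\eta^2|\nabla(\chi\zeta)|^2dm ,
\end{equation}
with $c$ independent of $N,\Lambda,\tau,k$.

We estimate the right side on dyadic ranges of $t$, in units of $s^2R^{n-2}$. Put
\[e(t)=t^{n-2-2\alpha-2\mu}\ \ (t\ge1),\qquad e(t)=t^{n-2+2\alpha-5/2}\ \ (t\le1).\]
The first exponent is negative and the second exceeds $1$. At scale $t$, the intersection of one gap with one square of side $tR$ contributes at most $Ce(t)$ to $\int u_r^2\eta^2r^{-2}dm$. The support of $\chi\zeta$ meets at most $C(N+N\Lambda/t)\le CN\Lambda/t$ such pieces at this scale. Hence:
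\begin{itemize}
\item by \eqref{cost}, $\nabla\chi$ contributes at most $CN^{-1}\sum_te(t)\le C/N$;
\item $\partial_z\zeta$ contributes at most $C\sum_t\frac{t}{N\Lambda}e(t)\le C/N$;
\item $\partial_r\zeta$ contributes at most $CNe(\Lambda)+CN\Lambda\,e(\tau)/\tau$.
\end{itemize}
Choose $N$ large, then $\Lambda$ large, then $\tau$ small, and finally $k$ large. This contradicts \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{propfast} each $f_i$ is bounded. Since $f_{i+1}-f_i\to\infty$, the number $N$ of layers is $0$ or $1$.

Multiply \eqref{ham} by $\zeta=\Psi_0(|z|/Z)$, $Z\ge1$, and integrate over $\{0<r<R\}$. By Lemma \ref{lemlim} and Proposition \ref{propends}, the upper limit of $\int(u_z^2+P)(R,z)\zeta\,dz$ as $R\to\infty$ is at most $N\sigma_0$. Therefore
\[\int_{\{r=0\}}\Big(\frac{u_z^2}2+W(u)\Big)\zeta\,dz+(n-1)\int\frac{u_r^2}r\zeta\le N\sigma_0+\frac CZ\int_{\{|z|<2Z\}}|u_r| .\]
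There are at most two gaps. So the Cauchy-Schwarz inequality bounds the integral of $|u_r|$ over $\{R<r<2R,\ |z|<2Z\}$ by $CS(R)RZ$. For large $M$, the last term above is thus at most
\[CM^{-1/4}+\frac CZ\int_{\{r<M,\ |z|<2Z\}}|u_r|.\]
This is bounded in $Z$, so $\int u_r^2/r<\infty$. In turn, the second summand is $O(Z^{-1/2})$. Letting $Z\to\infty$ and then $M\to\infty$, we obtain
\begin{equation}\label{energy}
\int_{\{r=0\}}\Big(\frac{u_z^2}2+W(u)\Big)dz+(n-1)\int\frac{u_r^2}r\le N\sigma_0 .
\end{equation}

If $N=0$, then $u_r\equiv0$. Let $N=1$. By \eqref{energy}, $u(0,z)$ has limits in $\{-1,1\}$ as $z\to\pm\infty$, and $u_r\to0$ as $|z|\to\infty$ uniformly for $r\le R_1$. Hence $u(R_1,z)$ has the same limits. It changes sign exactly once, so the two limits are different. The first integral in \eqref{energy} is then at least $\int_{-1}^1\sqrt{2W}=\sigma_0$, and again $u_r\equiv0$. Lemma \ref{lemlim} now identifies $u$.
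\end{proof}

\section{The case $\mu_*<\mu_n$: Proof of Theorem \ref{sharp}}\label{s7}

Replacing $u$ by $-u$ if necessary, we assume $p=p_+$. Put $\gamma=2p/(p-2)$ and $\beta=1-\mu_*=2/(\gamma+1)$. The hypothesis of the theorem is $\mu_*<\mu_n$, that is,
\begin{equation}\label{super}
\frac{n-4+2\beta}2>\sqrt{n-1}.
\end{equation}

\subsection{A monotone solution}

\begin{lem}
There is an axially symmetric solution, even in $z$, with $u(0,0)=\frac12$, $u_r>0$ for $r>0$, and $u_z<0$ for $z>0$.
\end{lem}
\begin{proof}
Let $K>\sup|W''|$, and let $\Pi$ be the truncation to $[-K,K]$. Consider the functions $w:\R^{n+1}\to[-1,1]$ of $(r,|z|)$ that are nondecreasing in $r$, nonincreasing in $|z|$, and have Lipschitz constant at most $C_0$. They form a convex set $\mathcal K$, compact for locally uniform convergence. The operator $(K-\Delta)^{-1}$ is convolution with a positive radially decreasing kernel of mass $1/K$. Hence, for large $C_0$,
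\[\mathcal T_{l,t}w:=(K-\Delta)^{-1}\Pi\big(Kw-W'(w)+(r-l)_+-(|z|-t)_+\big)\]
maps $\mathcal K$ continuously into itself. We allow $l=\infty$ or $t=\infty$, in which case the corresponding term is absent.

If $l=\infty$ and $t$ is finite, the only fixed point is $-1$. Indeed, $h(z)=\lim_{r\to\infty}w$ satisfies $h<1$, $h''\ge W'(h)$ and $h(\infty)=-1$. So $\frac12h'^2-W(h)$ is nonincreasing for $z>0$ and tends to $0$. This forces $W(h(0))=0$, hence $h(0)=-1$ and $w\equiv-1$. Likewise, if $t=\infty$ and $l$ is finite, the only fixed point is $1$. Here we use $h(r)=\lim_{z\to\infty}w$, which satisfies $h>-1$, $h'\ge0$, $h''\le W'(h)$ and $h(\infty)=1$.

By compactness, for fixed $l$ the fixed points of $\mathcal T_{l,t}$ satisfy $w(0)\to1$ as $t\to\infty$. Clearly $w(0)\to-1$ as $t\to-\infty$, uniformly in $l\ge1$. Apply the Schauder-Tychonoff theorem on $\mathcal K\times[-t_0,t_0]$, with $t_0$ large, to the map sending $(w,t)$ to $\mathcal T_{l,t}w$ and the truncation of $t+\frac12-w(0)$. We obtain $w_l=\mathcal T_{l,t_l}w_l$ with $w_l(0)=\frac12$.

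As $l\to\infty$, the preceding remarks force $t_l\to\infty$. So a subsequence converges to a solution $u\in\mathcal K$ of \eqref{AC} with $u(0,0)=\frac12$. It is not a function of $z$ alone, since it would then be periodic. It is not a function of $r$ alone, since $\Delta u(0,0)<0$. The strong maximum principle gives strict monotonicity.
\end{proof}

The limit of $u$ as $r\to\infty$ is an even one dimensional solution, monotone in $|z|$ and at least $\frac12$ at $z=0$. So it is $1$. Since $u_z<0$, $u$ is stable in $\{z>0\}$. It follows that Lemmas \ref{lemlim} and \ref{lemfar} hold for $u$.

The limit $h(r)$ of $u$ as $z\to\infty$ is a stable nondecreasing radial solution with $h(0)<1$. Thus $h(\infty)=\pm1$, and the monotonicity of $\frac12h'^2-W(h)$ gives $h\equiv-1$. Therefore $\Gamma=\{|z|=f(r)\}$, where $f'>0$ for $r>0$ and $f\to\infty$.

\subsection{Asymptotics of the ends}

\begin{prop}\label{propasym}
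There is $A_0>0$ such that, as $r\to\infty$, $f\sim A_0r^\beta$ and
\begin{equation}\label{ur}
u_r(r,f(r)-t)=(1+o(1))A_0\beta r^{\beta-1}g'(t),
\end{equation}
uniformly for bounded $t$.
\end{prop}
\begin{proof}
Put $M(r)=\int_0^\infty u_r|u_z|\,dz\le C$ and $T(r)=(W(u)+\frac12u_r^2)(r,0)$. Integrating \eqref{vert} over $z>0$ gives
\begin{equation}\label{MT}
(r^{n-1}M)'=r^{n-1}T .
\end{equation}
Since $P\ge0$, $T$ lies between the decreasing function $W(u(r,0))$ and its double. Hence
\begin{equation}\label{doubling}
M(r')\le CM(r)\big[(r'/r)^{1-n}+r'/r\big]\quad\mbox{for all }r,r'>0 .
\end{equation}

{\bf Step 1.} We show that $M\to0$ and $f'\to0$. Suppose $M(r_k)\ge\ve$ with $r_k\to\infty$. Fix a large $\Lambda$; in this paragraph $c$ and $\lambda$ depend on $\ve$ and $\Lambda$. By \eqref{doubling}, $M\ge c$ on $J=[r_k/\Lambda,2r_k/\Lambda]$. The set $\{|u|>\lambda\}$ contributes at most $C(1-\lambda)$ to $M$. So for suitable $\lambda<1$, the integral of $u_r$ over $\{r\in J,\ z>0,\ |u|\le\lambda\}$ is at least $cr_k$. Each horizontal line contributes at most $2$, and this set lies within a bounded distance of $\Gamma$. Hence $f(3r_k/\Lambda)\ge cr_k$. By Lemma \ref{lemfar}, $T=O(r_k^{-\gamma})$ on $[4r_k/\Lambda,r_k]$. Then \eqref{MT} gives $M(r_k)\le C\Lambda^{1-n}+o(1)$ with $C$ independent of $\Lambda$, a contradiction.

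By Lemma \ref{lemlim} and $M\to0$, the normal of $\Gamma$ can accumulate only at horizontal or vertical directions. By continuity, $f'\to0$ or $f'\to\infty$. In the second case $u_r\ge c$ on $\{|u|\le\frac12\}$ for large $r$, so $M\ge c$. Thus $f'\to0$.

{\bf Step 2.} We show that $M\sim\sigma_0f'$. Translate to points $(r_k,f(r_k))$ with $r_k\to\infty$, and divide $u_r$ by its value there. By Harnack's inequality, a subsequence converges to a positive solution $g'(-z)h$ of the equation linearized at $g(-z)$ in the plane. We have $\operatorname{div}(g'^2\nabla h)=0$, so $\int g'^2\eta^2|\nabla\log h|^2\le4\int g'^2|\nabla\eta|^2$ for every cutoff $\eta$. As $g'\in L^2(\R)$, $h$ is constant. Therefore
\begin{equation}\label{ur2}
u_r(r,f(r)-t)=(1+o(1))f'(r)g'(t)\quad\mbox{uniformly for bounded }t .
\end{equation}

Fix $\lambda_0<1$ such that $W''(u)\ge0$ for $|u|\ge\lambda_0$. By \eqref{ur2}, $u_r\le CM$ on $\{|u|\le\lambda_0,\ r\ge r_0\}$ for some $r_0$. The bracket in \eqref{doubling}, as a function of $r'$, is annihilated by $\Delta-(n-1)/r'^2$. Apply the maximum principle to $u_r$ in $\{|u|>\lambda_0,\ r'>r_0\}$, with the right side of \eqref{doubling} as a barrier. On $\{r'=r_0\}$ we use $r^{n-1}M(r)\ge c$, and $u_r\to0$ as $|z|\to\infty$. We get $\sup_zu_r(r,z)\le CM(r)$. So $\{|u|>\lambda\}$ contributes at most $C(1-\lambda)M$ to $M$, and \eqref{ur2} proves the claim.

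{\bf Step 3.} We show that $T\sim c_1f^{-\gamma}$ for some $c_1>0$. For $r_k\to\infty$ and $d_k=f(r_k)=o(r_k)$, put
\[V_k(x,y)=d_k^{2/(p-2)}\big(1-u(r_k+d_kx,\,d_ky)\big).\]
The rescaled zero sets converge to $\{|y|=1\}$. Lemma \ref{lemfar} bounds $V_k$ from above. Since $P\ge0$, we have $u\le g(\operatorname{dist}(\cdot,\Gamma))$, which bounds $V_k$ from below. A subsequence converges in $C^1_{loc}(\{|y|<1\})$ to a solution of $V_{xx}+V_{yy}=cV^{p-1}$ that is even in $y$, monotone in $x$, and comparable to $(1-|y|)^{-2/(p-2)}$.

The limits of $V$ as $x\to\pm\infty$ are even solutions of $V''=cV^{p-1}$ that blow up at $y=\pm1$. By scaling there is only one such solution. So $V$ equals this solution, and the claim follows.

{\bf Step 4.} Put $A=rM/(\sigma_0f)$ and $B=c_1rf^{-\gamma}/M$, and let a dot denote $r\,d/dr$. By \eqref{MT} and Steps 2 and 3,
\[\dot A/A=2-n-A+B+o(A+B),\qquad\dot B/B=n-\gamma A-B+o(A+B).\]
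Let $B_*=n-2+\beta$. The function $E=\gamma(A-\beta\log A)+B-B_*\log B$ is proper on the open quadrant, has its minimum at $(\beta,B_*)$, and satisfies
\[\dot E=-\gamma(A-\beta)^2-(B-B_*)^2+o\big((1+A+B)^2\big).\]
Hence $(A,B)\to(\beta,B_*)$. Since $AB=c_1r^2f^{-\gamma-1}/\sigma_0$ and $A\sim rf'/f$, we get $f\sim A_0r^\beta$ and $f'\sim A_0\beta r^{\beta-1}$. Now \eqref{ur} follows from \eqref{ur2}.
\end{proof}

\subsection{Stability at infinity}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \cite{Dev}, it remains to show that $u$ is stable outside a large ball $B_R\subset\R^{n+1}$. Suppose not. The first Dirichlet eigenvalue of $-L$ on $B_{R'}\setminus\overline{B_R}$ is continuous in $R'$ and positive for $R'$ near $R$, so it vanishes for some $R'$. Let $\phi$ be the corresponding eigenfunction, extended by zero. It is axially symmetric.

Put $\varrho=|g^{-1}(u)|$. Then $|\nabla\varrho|\le1$, because $P\ge0$. At a well of order $q$, $t^2W''(g(t))$ tends to $2q(q-1)/(q-2)^2>2$, or to $\infty$ if $q=2$. So $W''(u)\ge2\varrho^{-2}$ on $\{\varrho\ge K_0\}$ for some $K_0$.

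For $K\ge K_0$ and $R$ large, the function $\zeta=\min\{(\varrho-K)_+/r,\,1/10\}$ is Lipschitz outside $B_R$. Since $L\phi=0$ where $\phi\ne0$, we have $Q(\phi\zeta)=\int\phi^2|\nabla\zeta|^2dm$. With Hardy's inequality in $\R^n$, this gives
\[\int\phi^2\Big[\frac{(n-2)^2}{4}\frac{\zeta^2}{r^2}+\frac{2\zeta^2}{\varrho^2}-|\nabla\zeta|^2\Big]dm\le0 .\]
We have $|\nabla\zeta|\le1.1/r$, and $\nabla\zeta=0$ a.e.\ where $\zeta\in\{0,1/10\}$. So the bracket is at least $cr^{-2}$ on $\{\varrho\ge10K\}$, and at least $-2r^{-2}$ on $\{K<\varrho<10K\}$. It vanishes elsewhere. Thus $I(K):=\int_{\{\varrho>K\}}\phi^2r^{-2}dm$ satisfies $I(10K)\le C(I(K)-I(10K))$, with $C$ independent of $K$. Iterating, for every $\ve>0$ we find $K$ such that, for all large $R$,
\begin{equation}\label{conc}
\int_{\{\varrho\le K\}}\phi^2r^{-2}dm\ge(1-\ve)\int\phi^2r^{-2}dm .
\end{equation}

Now write $\phi=u_r\eta$. By \eqref{lin} and $Q(\phi)=0$,
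\[\int u_r^2|\nabla\eta|^2dm\le(n-1)\int\phi^2r^{-2}dm .\]
Here we first cut off near the axis, which is harmless because it has codimension $n\ge3$. Outside $B_R$, the set $\{\varrho\le K\}$ is covered by the curves $|z|=f(r)-t$ with $|t|\le K+1$. On each of them we use \eqref{ur}, $f'\to0$, and the one dimensional Hardy inequality with weight $r^{n-3+2\beta}$. Integrating in $t$, we obtain
\[\int u_r^2|\nabla\eta|^2dm\ge(1-o(1))\Big(\frac{n-4+2\beta}2\Big)^2\int_{\{\varrho\le K\}}\phi^2r^{-2}dm\]
as $R\to\infty$. For small $\ve$, the last two inequalities and \eqref{conc} contradict \eqref{super}.
\end{proof}

\end{document}
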